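\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\cD{{\mathcal D}}
\def\cP{{\mathcal P}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\SL}{SL}

\title{Milnor's inequality for large multisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} The Milnor--Wood inequality bounds the self-intersection number of a multisection $C$ of a surface bundle by $|\chi(C)|$. We show that for multisections of large degree the optimal bound is asymptotically half of this. As a consequence, the Gromov norm of the self-intersection class of degree $k$ multisections is $k/4$, up to an error independent of $k$. The proof rests on an inequality between self-intersection and signature, obtained by counting saddle connections of quadratic differentials.
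\end{abstract}

\maketitle

\section{Introduction}

Let $E \to B$ be an oriented bundle whose fibre $F$ and base $B$ are closed oriented surfaces of genus $g \geq 2$ and $h \geq 1$. The self-intersection number of a section is an Euler number of the vertical tangent bundle. Morita~\cite{Mo} observed that the associated circle bundle is flat, with holonomy in the homeomorphism group of the circle. By Wood's inequality~\cite{W}, the self-intersection number is therefore at most $2h-2$ in absolute value. Baykur, Korkmaz and Monden showed that this value is attained for all $g$ and $h$~\cite{BKM}. Much less is known about surfaces with several sheets.

\begin{definition} A \emph{multisection} of degree $k \geq 1$ is a closed embedded surface $C \subset E$, not necessarily connected, such that $C \to B$ is an unbranched covering of degree $k$. We write $M(g,h,k)$ for the maximum of $|C \cdot C|$ over all such pairs $(E,C)$.
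\end{definition}

Wood's inequality gives
$$|C \cdot C| \leq |\chi(C)|=2(h-1)k.$$
If $C$ consists of leaves of a smooth foliation, then its normal bundle is linearly flat, and Milnor's inequality~\cite{Mi} improves this bound by a factor of two. In their work on compact leaves, Mitsumatsu and Vogt asked whether $M(g,h,k)$ is bounded in $k$ (\cite{MV}, Problem~8.12). Bowden~\cite{Bo} studied the stable form of this problem: how does the Gromov norm of the self-intersection class grow with $k$? He proved that it is unbounded and at most $k/2$.

We determine this growth. It turns out that large multisections obey Milnor's bound, up to an error independent of the degree, without any assumption of flatness. We denote the signature of $E$ by $\sigma(E)$.

\begin{theorem} Every multisection $C \subset E$ of degree $k$ satisfies
\begin{equation}
|9\sigma(E)-2\, C \cdot C| \leq \frac{5}{2} \chi(E)+|\chi(C)|,
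\label{main}
\end{equation}
and
\begin{equation}
|C \cdot C| \leq (h-1)\bigl(k+10(g-1)\bigr).
\label{milnor}
\end{equation}
\end{theorem}

For smooth holomorphic curves on a fixed minimal surface of general type, the estimate $-C \cdot C \leq (\frac{1}{2}+o(1))|\chi(C)|$ follows from Miyaoka's orbibundle inequality~\cite{Miy}. Theorem~1 is a topological counterpart. On the way to (\ref{milnor}) we obtain $18|\sigma(E)| \leq 5\chi(E)$ for bundles with a multisection. This may be compared with the bounds $2|\sigma| \leq \chi$ of Kotschick~\cite{Ko} and $3|\sigma| \leq \chi$ of Hamenst\"adt~\cite{Ha}, which need no multisection.

The coefficient of $k$ in (\ref{milnor}) cannot be lowered, for any base genus.

\begin{theorem} For all $g,h \geq 2$:
$$h-1-\frac{16}{\lfloor g/2 \rfloor} \leq \liminf_{k \to \infty} \frac{M(g,h,k)}{k} \leq \limsup_{k \to \infty} \frac{M(g,h,k)}{k} \leq h-1.$$
\end{theorem}

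The ratio of the two bounds tends to one as soon as $g$ or $h$ tends to infinity. We do not determine the exact growth rate for an individual pair $(g,h)$, and the lower bound is void for finitely many pairs.

For the stable problem, the answer is sharp in every genus. Let $\Gamma_{g,k}$ be the mapping class group of $F$ with a set of $k$ marked points, and let $e_k \in H^2(\Gamma_{g,k};\R)$ be the class that evaluates to $C \cdot C$. By a result of Barge and Ghys (\cite{BG}, see also~\cite{Bo}, Section~3), its Gromov norm is
\begin{equation}
\|e_k\|=\sup_{h \geq 2} \frac{M(g,h,k)}{4(h-1)}.
\label{norm}
\end{equation}
Further, let $\delta_k$ be the product of the $k$ boundary Dehn twists in the mapping class group of a genus $g$ surface with $k$ boundary components.

\begin{theorem} For all $g \geq 2$ and $k \geq 1$:
$$\frac{k}{4} \leq \|e_k\| \leq \frac{k}{4}+\frac{5}{2}(g-1), \qquad \frac{k}{k+10(g-1)} \leq \scl(\delta_k) \leq 1.$$
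\end{theorem}

Thus the stable commutator length of $\delta_k$, which is $\frac{1}{2}$ for $k=1$~\cite{BKM}, tends to $1$. Commutator lengths of boundary multitwists are also studied in~\cite{BK}.

Section~2 attaches a finite configuration of points on the unit circle to every generic quadratic differential. In Section~3 we show that the winding of this configuration detects the discriminant. Theorem~1 is deduced in Section~4. The examples needed for Theorems~2 and~3 are constructed in Section~5.

\section{Phases of a quadratic differential}

Fix a set $P=\{p_1,\ldots,p_k\} \subset F$ and put
$$D=10(g-1)+2k.$$
Let $Q$ be the vector bundle over the Teichm\"uller space of $(F,P)$ whose fibre over a Riemann surface $X$ is $H^0(X,K_X^2(P))$. Its elements are the quadratic differentials with at most simple poles, located in $P$. Let $Q^\circ \subset Q$ be the open set of differentials with a pole at every $p_i$ and $4g-4+k$ simple zeros.

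Every $q \in Q^\circ$ defines a flat metric on $F$, with cone angle $3\pi$ at the zeros and $\pi$ at the poles. The set $V$ of cone points has $4g-4+2k$ elements. A \emph{saddle connection} is a straight segment $e$ that meets $V$ precisely in its endpoints. Its \emph{phase} is the unit complex number $w^2/|w|^2$, where $w=\int_e \sqrt{q}$. Vertical saddle connections are those of phase $-1$.

Let $Y$ be the metric completion of the universal cover of $F \setminus P$. We recall some standard facts (see~\cite{MT}, Section~2). The space $Y$ is CAT(0). It consists of an open disc and the parabolic points of its boundary circle, which we call poles again. The directions at a pole form a real line, on which the stabilizer acts by translations by multiples of $\pi$. The geodesic $[x,y]$ between two poles is the unique chain of saddle connections from $x$ to $y$ all of whose angles are at least $\pi$. Two geodesics that leave a pole $x$ in different directions never meet again. Hence the initial direction of $[x,y]$ is a weakly monotone function of the position of $y$ on the circle.

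We fix a triangulation $\tau$ of $F$ with vertex set $P$ in which every $p_i$, $i \geq 2$, is the inner vertex of a self-folded triangle $\Delta_i$. In other words, $\tau$ contains an arc from $p_1$ to $p_i$ and a loop at $p_1$ that surrounds this arc. There are $4g-4+2k$ triangles. Given $q \in Q^\circ$, we lift $\tau$ to $Y$ and \emph{straighten} it, replacing every arc by the geodesic with the same endpoints.

\begin{lemma} The straightened triangulation has the following properties.
\begin{enumerate}
\item[i)] If an arc passes through a pole, then it does so with angle $\pi$. In this case, all directions in which arcs leave that pole are congruent modulo $\pi$.
\item[ii)] Every triangle is either a tripod, or consists of the boundary of a polygonal disc, called a tile, and three possibly trivial tails. The centre of a tripod is either a zero, or a vertex of the triangle with angle $\pi$. Its legs leave the centre along saddle connections of one and the same phase.
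\item[iii)] The tiles project to the $2$-cells of a cell decomposition of $F$. Its vertex set is $V$, and its edges are the saddle connections contained in the arcs.
\end{enumerate}
\end{lemma}

\begin{proof} i) The endpoints of two lifted arcs are never linked on the circle. Suppose an arc passes through the pole $x$ with directions $a<b$. By monotonicity, no arc ends at $x$ with direction in $(a,b)$, and no arc passes through $x$ with directions $a'$, $b'$ such that $a<a'<b<b'$. Comparing the arc with its translate by $\pi$, we get $b=a+\pi$. A direction outside $a+\pi\Z$ is then excluded by translating it into $(a,b)$.

ii) Two sides of a triangle share an initial segment and are disjoint afterwards. If the three sides have a common point, they form a tripod. Otherwise, removing the shared segments leaves a Jordan curve, which bounds the tile. If the centre of a tripod is not a vertex, then three legs leave it at mutual angles at least $\pi$. This is impossible at a regular point, and by i) also at a pole. At a zero, the three angles equal $\pi$. If the centre is a vertex, then the opposite side passes through it with angle $\pi$. In both cases the phases agree.

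iii) A tile has three corners with positive angles, and all its other angles are at least $\pi$. By the Gauss--Bonnet formula, it has no zero in its interior. The tails join the corners to the circle disjointly, outside the tile. Hence the corners have the same cyclic order as the vertices of the triangle.

Consider a map $F \to F$ that sends every arc and triangle of $\tau$ onto its straightened version, with the tile filled in. It is homotopic to the identity, along geodesics of $Y$, and it covers every tile with degree $+1$. Therefore the open tiles embed disjointly in $F$, and their closures cover $F$.

It remains to see that no arc enters an open tile. Let $x,y,z \in Y$ be the vertices of the corresponding triangle. After renaming them, both endpoints of the given arc lie in the closed interval of the circle between $x$ and $y$ that misses $z$. The open tile lies on the same side of $[x,y]$ as $z$. In order to enter it, the arc would have to leave $[x,y]$ and return to it, which contradicts the uniqueness of geodesics.
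\end{proof}

By ii), a tripod has a well-defined phase. Let $\Phi(q)$ be the collection of the phases of all edges and all tripods in $F$, counted with multiplicity. By Euler's formula, the size of $\Phi(q)$ is
$$|V|+\#\{\text{tiles}\}-\chi(F)+\#\{\text{tripods}\}=2(4g-4+2k)+2g-2=D+2k.$$
This is analogous to the edge count for planar pseudo-triangulations~\cite{RSS}.

Let $i \geq 2$. The two sides of a lift of $\Delta_i$ that meet over $p_i$ form an angle $\pi$, so their union is the third side. Thus $\Delta_i$ is a tripod with centre $p_i$. It is the only one, since $p_i$ is a vertex of no other triangle. By i), the vertex $p_i$ has valence one; let $a_i$ be its edge. The edges $a_2,\ldots,a_k$ are distinct, because the $1$-skeleton is connected and has more than two vertices. We define $\Psi(q)$ by removing the phases of $a_i$ and $\Delta_i$ from $\Phi(q)$, for all $i \geq 2$. It consists of $D+2$ points of the unit circle.

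\begin{lemma} The map $\Psi$ from $Q^\circ$ to the $(D+2)$-fold symmetric product of the circle is continuous.
\end{lemma}

\begin{proof} Let $q'$ be sufficiently close to $q$. We identify the two flat surfaces by a piecewise affine homeomorphism that respects markings and cone points, with bi-Lipschitz constant close to one. In a CAT(0) space, almost shortest paths stay close to geodesics. Hence every arc straightened for $q'$ is close to the same arc straightened for $q$, and its cone points form a subsequence of the cone points of the latter.

In particular, every edge $e$ of $q'$ is close to a path $\ell(e)$ of edges of $q$, with the same endpoints in $Y$. Since $e$ is straight, its phase is close to the phase of each edge in $\ell(e)$. There are only finitely many edges, so the edges in $\ell(e)$ all have the same phase. We call it the \emph{colour} of $e$.

Let $\Delta$ be a triangle that is a tripod of phase $\theta$ for $q$. Follow each leg from the centre up to the first point where the phase changes, or else up to its end. The two sides of $\Delta$ that pass through such a point for $q$ also pass through it for $q'$, since no path $\ell(e)$ changes phase. Between these three points, all edges of the $q'$-sides have colour $\theta$; beyond them, the sides coincide in pairs. So for $q'$, either $\Delta$ is a tripod with phase close to $\theta$, or it has a tile all of whose edges have colour $\theta$. In the second case we say that the tile \emph{collapses}. Conversely, a tripod for $q'$ is a tripod for $q$, as its sides still have a common point.

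We extend $\ell$ to a map between the two cellular chain complexes of the pair $(F,V)$. It sends collapsing tiles to zero and the other tiles bijectively to the tiles of $q$. This is a chain map, since the boundary of a tile is the sum of the three sides of its triangle. It induces the identity on $H_1(F,V)$ and $H_2(F,V)$. It follows that $\ell$ is surjective on $1$-chains, and that the boundaries of the collapsing tiles form a basis of its kernel.

On $1$-chains, $\ell$ splits as a direct sum according to colours, and each of these basis elements has a single colour. Therefore the number of edges of $q'$ of colour $\theta$ equals the number of edges of $q$ of phase $\theta$, plus the number of tiles that collapse to tripods of phase $\theta$. This proves that $\Phi$ is continuous. The points removed from $\Phi$ are two copies of the phase of each $a_i$. They vary continuously too, since the path $\ell(a_i)$ starts with the edge $a_i$ of $q$.
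\end{proof}

\section{Winding around the discriminant}

We now view quadratic differentials as sections of $K_X^2(P)$. This line bundle has degree $4g-4+k \geq 2g+1$, so it is very ample. The complement of $Q^\circ$ is the union of the discriminant $\cD$, which consists of the sections with a multiple zero, and the hyperplane bundles $\cP_i$ of sections that vanish at $p_i$.

The pairs $(q,x)$ such that the $1$-jet of $q$ vanishes at $x$ form a vector bundle $I$ over the universal curve, and $I$ projects properly onto $\cD$. In the fibre over $X$, the set $\cD$ is the cone over the dual variety of the embedded curve $X$. Hence $\cD$ is an irreducible hypersurface, and $I \to \cD$ is generically one-to-one, by biduality. By the Riemann--Hurwitz formula, the degree of the dual variety is
$$2g-2+2(4g-4+k)=D.$$
Since $Q$ is contractible, $H_1(Q^\circ;\Z)$ is freely generated by meridians of $\cD,\cP_1,\ldots,\cP_k$. The coordinates of a loop are its linking numbers with these hypersurfaces.

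Let $\gamma$ be a path in $Q^\circ$ such that $\Psi$ does not contain $-1$ at either end. We denote by $W(\gamma) \in \Z$ the net number of times the points of $\Psi$ pass through $-1$ counterclockwise. Precisely, $2\pi W(\gamma)$ is the continuous change of the argument of the product of all points, minus the difference between the final and the initial sum of their arguments, taken in $(-\pi,\pi)$. The number $W$ is additive, and it vanishes on paths without vertical saddle connections. For a loop it is the winding number of the product, so it defines a homomorphism on $H_1(Q^\circ;\Z)$.

\begin{proposition} For every loop $\gamma$ in $Q^\circ$:
$$W(\gamma)=\lk(\gamma,\cD)+2\lk(\gamma,\cP_1).$$
\end{proposition}

\begin{proof} Let $u,w_1,\ldots,w_k$ be the values of $W$ on the meridians. We first show that $|w_1| \leq 4$, and that $w_i=0$ for $i \geq 2$.

Choose $q_0 \in \cP_i$ outside the other hypersurfaces. Then $p_i$ is a regular point of its flat metric. Let $V_0$ be the union of $P$ and the zeros of $q_0$. After multiplying $q_0$ by a unit complex number, no vertical segment has both ends in $V_0$. A meridian of $\cP_i$ is given by
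$$q_a=q_0+ar, \qquad |a|=\epsilon,$$
where $r$ is a differential on the same Riemann surface with a pole at $p_i$.

In a coordinate $\zeta$ centred at $p_i$ we have
$$q_a=\frac{\zeta-z_a}{\zeta}\, f(\zeta,a)\, d\zeta^2,$$
where $f(0,0) \neq 0$ and the holomorphic function $a \mapsto z_a$ has a simple zero at $0$. The points $p_i$ and $z_a$ are joined by a short saddle connection $s_a$. There is no other short one: loops are excluded by the Gauss--Bonnet formula, and a second segment from $p_i$ to $z_a$ by the uniqueness of geodesics. Substituting $\zeta=tz_a$ shows that $(\int_{s_a}\sqrt{q_a})^2$ is holomorphic in $a$, with a double zero at $0$. So for small $\epsilon$, the segment $s_a$ is vertical at exactly two points of the meridian.

The lengths of the straightened arcs are bounded by a constant $L$ as $a \to 0$. For small $\epsilon$, no saddle connection of length at most $L$ other than $s_a$ is vertical. Otherwise there would be a sequence of such saddle connections with $a \to 0$. They are not short, so after passing to a subsequence they contain points that converge to a point outside $V_0$. The vertical leaf of $q_0$ through that point would reach $V_0$ in both directions, contrary to our choice.

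Thus $\Phi$ contains $-1$ at no more than two points of the meridian. This phase can only come from the edge $s_a$ or from a tripod with centre $p_i$, since a tripod centred at a zero would need three vertical legs. For $i \geq 2$, these contributions have been removed from $\Psi$, so $w_i=0$. At $p_1$, the angles of the straightened triangles are non-negative and add up to $\pi$. Hence at most one tripod has centre $p_1$, and $|w_1| \leq 2 \cdot 2$.

Finally, consider the loop $e^{it}q$, $0 \leq t \leq 2\pi$. It has linking number $D$ with $\cD$ and linking number one with each $\cP_i$. Along this loop the metric does not change, and every phase turns once around the circle. Therefore
$$uD+w_1=D+2.$$
Since $D \geq 12$ and $|w_1| \leq 4$, we conclude that $u=1$ and $w_1=2$.
\end{proof}

\section{Proof of Theorem~1}

Pulling back $E$ by a finite covering of the base multiplies both sides of (\ref{main}) and (\ref{milnor}) by the degree. We may therefore assume that $C$ is a union of sections $C_1,\ldots,C_k$. The monodromy then takes values in the pure mapping class group $\Gamma$ of $(F,P)$. This group acts on $Q$ and preserves $Q^\circ$. The map $\Psi$ is not invariant, but we can find paths on which $W$ is controlled for all translates.

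We need three classical facts about measured foliations on $(F,P)$.
\begin{enumerate}
\item[a)] The differentials in $Q$ with a given vertical measured foliation form a set homeomorphic to Teichm\"uller space (\cite{HM}; see~\cite{Ga} for marked points).
\item[b)] If $i(\mu,\lambda)+i(\nu,\lambda)>0$ for all measured foliations $\lambda \neq 0$, then $\mu$ and $\nu$ are the vertical and horizontal foliations of some $q \in Q$~\cite{GM}.
\item[c)] For $q \neq 0$ and almost all $t$, the vertical foliation $\mu$ of $e^{it}q$ is uniquely ergodic and has no saddle connection~\cite{KMS}. For such a foliation, $i(\mu,\lambda)=0$ only if $\lambda$ is a multiple of $\mu$~\cite{Re}.
\end{enumerate}
Fix $q_* \in Q^\circ$ whose vertical foliation $\mu$ is as in c).

\begin{lemma} For every $\phi \in \Gamma$ there is a path $\gamma_\phi$ in $Q^\circ$ from $q_*$ to $\phi q_*$ such that
$$0 \leq W(\psi\gamma_\phi) \leq D+2 \quad \text{for all } \psi \in \Gamma.$$
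\end{lemma}

\begin{proof} The foliation $\mu$ has no saddle connection, one prong at each marked point, and three prongs at every other singularity. It admits no Whitehead move. Hence every differential with vertical foliation $\mu$ lies in $Q^\circ$ and has no vertical saddle connection. The same holds for positive multiples and translates of $\mu$.

If $\phi\mu$ is a multiple of $\mu$, then a) and a rescaling provide a path without vertical saddle connections. Otherwise, by b) and c), there is a differential $q$ with vertical foliation $\mu$ and horizontal foliation $\phi\mu$. Using a), we go from $q_*$ to $q$ with constant vertical foliation. We then follow $e^{it}q$, $0 \leq t \leq \pi$, to the differential $-q$, whose vertical foliation is $\phi\mu$. From there we go to $\phi q_*$, again with constant vertical foliation.

In any translate of this path, only the middle part contributes to $W$. There each of the $D+2$ points of $\Psi$ makes half a turn counterclockwise.
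\end{proof}

Present $B$ as a $4h$-gon with identified sides. The paths $\gamma_\phi$ for the monodromies of the $2h$ generators define an equivariant map from the $1$-skeleton of the universal cover of $B$ to $Q^\circ$. Let $\gamma$ be the image of the boundary of the polygon. Each generator contributes two translates of its path, with opposite orientations. By Lemma~3,
\begin{equation}
|W(\gamma)| \leq 2h(D+2).
\label{winding}
\end{equation}

We compute the linking numbers of $\gamma$ by a standard jet bundle calculation; compare~\cite{KZ} and~\cite{Ha} for related formulas. Since $Q$ is contractible, our map extends equivariantly over the polygon. The extension equips the fibres of $E$ with complex structures. It also yields a fibrewise holomorphic section of a complex line bundle on $E$ with Chern class $2K+C$, where $K$ is the class of the vertical cotangent bundle. We have $K^2=3\sigma(E)$, by the signature theorem, and $K \cdot C_i=-C_i \cdot C_i$.

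As $I \to \cD$ has degree one, the intersection number of the polygon with $\cD$ is the Euler number of the bundle of fibrewise $1$-jets. This bundle is an extension of line bundles with Chern classes $2K+C$ and $3K+C$. Therefore
\begin{align*}
\lk(\gamma,\cD)&=(2K+C)\cdot(3K+C)=18\sigma(E)-4\, C \cdot C,\\
\lk(\gamma,\cP_1)&=(2K+C) \cdot C_1=-C_1 \cdot C_1.
\end{align*}
Proposition~1 and (\ref{winding}) give
$$|18\sigma(E)-4\, C \cdot C-2\, C_1 \cdot C_1| \leq 2h(D+2).$$
Applying this to coverings of the base of large degree, and dividing by the degree, we can replace $2h$ by $2h-2$:
\begin{equation}
|18\sigma(E)-4\, C \cdot C-2\, C_1 \cdot C_1| \leq (2h-2)(D+2).
\label{almost}
\end{equation}

It remains to remove the terms due to $p_1$. The section $C_1$ splits $\pi_1(E)$ as $\pi_1(F) \rtimes \pi_1(B)$. A characteristic subgroup of index $d$ in $\pi_1(F)$ thus defines a $d$-fold covering $E' \to E$ over $B$, with connected fibres, to which $C_1$ lifts. Let $C'$ be the preimage of $C$. Passing to $(E',C')$ multiplies $\sigma(E)$, $C \cdot C$ and $D$ by $d$, whereas the lift of $C_1$ has the same self-intersection as $C_1$. The inequality (\ref{almost}) holds for $(E',C')$, since $C'$ splits into sections over a finite covering of $B$. Dividing by $d$ and letting $d \to \infty$, we obtain
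$$|18\sigma(E)-4\, C \cdot C| \leq (2h-2)D=5\chi(E)+2|\chi(C)|.$$
This is (\ref{main}).

Now apply (\ref{main}) to $E'$ and the lift of $C_1$ alone. In the limit $d \to \infty$ we get $9|\sigma(E)| \leq \frac{5}{2}\chi(E)$. Together with (\ref{main}), this implies
$$2|C \cdot C| \leq 5\chi(E)+|\chi(C)|,$$
which is (\ref{milnor}). \qed

\section{Proofs of Theorems~2 and~3}

The examples come from the action of $\SL_2(\Z)$ on the torsion points of a torus. These points attain Milnor's bound over a base with cusps. Our task is to close the cusps at a cost that does not depend on the number of points.

\begin{lemma} Let $m>0$ be a multiple of $4$, and let $n \geq 6$, $n \equiv 2 \pmod 4$. There is a genus two bundle over a surface of genus $\frac{m}{2}+7$, with a multisection $C$ of degree $n^2-4$ and two sections $S_+$, $S_-$, all disjoint, such that $S_\pm \cdot S_\pm=\pm\frac{m}{2}$ and every component of $C$ of degree $j$ has self-intersection $j\frac{m}{2}$.
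\end{lemma}

\begin{proof} Replace the origin of $\R^2/\Z^2$ by its circle of directions, and let $F$ be the double of the resulting surface. The group $\SL_2(\Z)$ acts on $F$. Let $P$ be the set of $n$-torsion points in the first half that are not $2$-torsion. Let $s_+$ be a non-zero $2$-torsion point in the first half, and let $s_-$ be its mirror image.

The matrices $\left(\begin{smallmatrix} 1&2\\0&1 \end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} 1&0\\-2&1 \end{smallmatrix}\right)$ generate a free group $G$ that fixes $s_\pm$. The quotient $\H^2/G$ is a sphere with three cusps, corresponding to the two generators and their product, which has trace $-2$. Truncate the cusps, and let $B_0$ be the cyclic covering obtained by sending both generators to $1 \in \Z/m\Z$. It has Euler characteristic $-m$ and four boundary components, of even degrees $m$, $m$, $\frac{m}{2}$, $\frac{m}{2}$. We get an $F$-bundle over $B_0$ with marked points $P \cup \{s_\pm\}$. Each boundary monodromy is conjugate in $\SL_2(\Z)$ to a shear
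$$U(x,y)=(x+Ny,y), \qquad N \text{ even},$$
which preserves the horizontal vector at the marked points.

Along the marked points of the first half, the vertical tangent bundle is pulled back from the flat $\R^2$-bundle over $B_0$ defined by $G$. Since $\partial\H^2=\R P^1$, the projectivization of this flat bundle is the unit tangent bundle of $B_0$. Over the boundary, the horizontal line corresponds to the vector that points to the cusp. By the Poincar\'e--Hopf theorem, the Euler number relative to the horizontal vectors is $\frac{m}{2}$ per sheet, for a suitable orientation of $B_0$. Along $s_-$ it is $-\frac{m}{2}$.

We claim that $U$ is a product of two commutators, up to isotopy, in the group of diffeomorphisms that preserve $P$, $s_+$, $s_-$ and the horizontal vectors at these points. Granting this, we can cap off each boundary component by a bundle over a one-holed surface of genus two. The horizontal vectors extend over the caps, so the self-intersection numbers are the Euler numbers just computed. The closed base has Euler characteristic $-m-12$, as required.

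To prove the claim, call the circle $y=j/n$ in the first half the $j$-th row. For $j \not\equiv 0$ modulo $\frac{n}{2}$, let $R_j$ be the map $(x,y) \mapsto (x+\beta(y-j/n),y)$, where $\beta$ is a narrow bump function with $\beta(0)=1/n$. Let $t_1$, $t_2$ be the Dehn twists along the circles $y=\frac{1}{4}$, $y=\frac{3}{4}$, which are not rows. Let $\bar t_1$, $\bar t_2$ be the twists of the same handedness along their mirror images. Finally, let $c_j$ be $N$ times the difference between $j$ and the nearest multiple of $\frac{n}{2}$. Linear interpolation among maps of the form $(x,y) \mapsto (x+f(y),y)$, on both halves, gives an admissible isotopy from $U$ to
$$(t_1 t_2 \bar t_1^{-1} \bar t_2^{-1})^{\pm N/2} \prod_j R_j^{c_j}.$$

The curves of $t_1$ and $\bar t_1$ have connected complement, and so do those of $\bar t_2$ and $t_2$. Hence an element of our group conjugates $t_1\bar t_1^{-1}$ to $\bar t_2 t_2^{-1}$. The first factor is therefore a commutator, as in~\cite{BKM}.

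For the second factor we use a shift, in the manner of~\cite{BIP}. The partial sums $d_j=c_1+\cdots+c_j$ vanish for $j \equiv 0,-1$ modulo $\frac{n}{2}$. The remaining rows fill two annuli, whose union we call $A$. Let $b$ be the translation by $(0,1/n)$ on $A$. Both $F \setminus A$ and $F \setminus b(A)$ consist of an annulus and a two-holed torus. Each of these pieces contains $2n-2$ points of $P$, and corresponding pieces contain the same points among $s_\pm$. So $b$ extends to an element of our group. With $a=\prod_j R_j^{d_j}$ we find
$$aba^{-1}b^{-1}=\prod_j R_j^{d_j-d_{j-1}}=\prod_j R_j^{c_j}.$$
This proves the claim.
\end{proof}

Take the fibre sum of two copies of this bundle, using a diffeomorphism of the fibres that preserves $P$ and sends $s_+$ to $s_-$. The base has genus $m+14$. The two sections combine to a section $S$ with $S \cdot S=0$, and every component of degree $j$ of the multisection has self-intersection $jm$. We can increase the base genus further by pulling back under a map of degree one. Hence every surface of genus $h' \geq 18$ carries such a bundle with $m \geq h'-17$, for all admissible $n$.

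Now let $1 \leq d \leq g/2$, and suppose that $h'=d(h-1)+1 \geq 18$. Let $Z$ be a closed surface of genus $g-2d$ with a complex coordinate disc of radius two. Choose a smooth map $z \colon B \to S^1$ that is surjective on fundamental groups. Then
$$B'=\{(b,w) : w^d=z(b)\} \subset B \times Z$$
is a connected multisection of genus $h'$ with trivial normal bundle. We take the above genus two bundle over $B'$ and form its fibrewise connected sum with $B \times Z$, along $S$ and $B'$. The result is a bundle over $B$ whose fibre is the connected sum of $Z$ and $d$ surfaces of genus two, so it has genus $g$. It contains a multisection $C$ of degree $d(n^2-4)$ with
\begin{equation}
C \cdot C=m(n^2-4) \geq \Bigl(h-1-\frac{16}{d}\Bigr)\, d(n^2-4).
\label{example}
\end{equation}

\begin{proof}[Proof of Theorem~2] The upper bound follows from (\ref{milnor}). For the lower bound, put $d=\lfloor g/2 \rfloor$. There is nothing to prove if $d(h-1) \leq 16$. Otherwise (\ref{example}) applies. We can add any number of constant sections of $B \times Z$ to $C$, outside the coordinate disc, without changing $C \cdot C$. The ratio of consecutive admissible degrees $d(n^2-4)$ tends to one, and the lower bound follows.
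\end{proof}

\begin{proof}[Proof of Theorem~3] A factorization of $\delta_k^r$ into $h$ commutators is equivalent to a genus $g$ bundle over a surface of genus $h$ with $k$ disjoint sections of self-intersection $-r$ (compare~\cite{BKM}, Section~2). The sign can be changed by reversing the orientation of the base. So (\ref{milnor}) gives the lower bound for $\scl(\delta_k)$. Together with (\ref{norm}), it also gives the upper bound for $\|e_k\|$.

For the other two bounds, we use the above example with $d=1$, $h=m+14$ and $n^2-4 \geq k$. Over a covering of the base, of some degree $l$, the multisection splits into sections of self-intersection $lm$ each. We keep $k$ of them. The new base has genus $l(m+13)+1$, so
$$\|e_k\| \geq \frac{km}{4(m+13)}, \qquad \scl(\delta_k) \leq \frac{l(m+13)+1}{lm}.$$
Letting $m \to \infty$ completes the proof.
\end{proof}

\end{document}
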